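\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amssymb,booktabs,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\defn}{\textbf}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Gp}{\mathsf{Gp}}
\newcommand{\Mod}{\mathsf{Mod}}
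\newcommand{\Pt}{\mathsf{Pt}}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{The K\"unneth formula in semi-abelian homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deval, Hartl and Van der Linden asked whether semi-abelian homology satisfies a K\"unneth formula with respect to their bilinear product. We prove a rigidity theorem: if the formula holds through degree three in a semi-abelian variety, then the bilinear product is symmetric monoidal, possibly without unit, and the operad of commutator terms of the variety is the Lie operad for this monoidal structure.

In the other direction, we prove the formula in all degrees for every locally algebraically cartesian closed variety whose free actions are acyclic. For algebras over an arbitrary operad these conditions are also necessary, and over a field the formula through degree three already implies it in all degrees when the unary operations are scalars. As applications, we characterise groups and Lie algebras by their K\"unneth formulae and determine which flat bifunctors occur in one.
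\end{abstract}

\maketitle

\section*{Introduction}

For groups $X$ and $Y$ and $n\geq1$, the integral homology group $\HH_n(X\times Y)$ is the direct sum of $\HH_nX$, $\HH_nY$ and a mixed term $T$, which fits into an exact sequence
\begin{equation}\label{classical}
0\to\bigoplus_{i+j=n}\HH_iX\otimes\HH_jY\to T\to\bigoplus_{i+j=n-1}\Tor_1(\HH_iX,\HH_jY)\to0
\end{equation}
where $i$, $j\geq1$. Every ingredient of this formula has a meaning in an arbitrary semi-abelian variety $\V$. Homology is given by the derived functors of abelianisation~\cite{EV}. An intrinsic tensor product, the \emph{bilinear product}, was constructed by Deval, Hartl and Van der Linden~\cite{DHV}, who used it to prove Ganea's exact sequence in algebraically coherent categories. They announce a K\"unneth formula for $\HH_1$ and $\HH_2$, and ask whether one holds in general. Separately, they ask when the bilinear product is monoidal \cite[12.5]{DHV}; they show that it need not even be associative.

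We study the first question for semi-abelian varieties. The formula turns out to be very restrictive as soon as degree three is reached, and it ties the two questions together.

\subsection*{The K\"unneth formula forces the Jacobi identity}
The commutator terms of $\V$, taken modulo those of higher order, form an operad $\OO_\V$. It defines multilinear products $\langle A_1,\dots,A_n\rangle$ of abelian objects. The binary one is the bilinear product $A_1\otimes A_2$, which comes with a twist $\tau$. Our main result is the Rigidity Theorem~\ref{rigidity}:
\begin{quote}
\emph{If a semi-abelian variety satisfies the K\"unneth formula through degree three, then $\otimes$ has a canonical associator which, with the symmetry $-\tau$, satisfies the pentagon and hexagon axioms. Moreover,
\[
\langle A_1,\dots,A_n\rangle\cong\Lie(n)\otimes_\Z(A_1\otimes\dots\otimes A_n)
\]
for all $n$, compatibly with permutations and substitution.}
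\end{quote}
There is no assumption on the signature of $\V$, on its identities or on its abelian core. For groups, the conclusion is the multilinear form of the Magnus--Witt theorem on the lower central series of a free group.

\subsection*{The formula in all degrees}
Write $P\flat Q$ for the kernel of $P+Q\to P$, and say that $\V$ has \emph{acyclic free actions} if $\HH_n(P\flat Q)=0$ for all free $P$, $Q$ and all $n\geq2$. This is a weak form of the Nielsen--Schreier property. Our second result, Theorem~\ref{kunneth}, is that \emph{the K\"unneth formula holds in all degrees in every locally algebraically cartesian closed semi-abelian variety with acyclic free actions}.

For algebras over an operad $\PP$, over any ground ring, the two theorems lead to a complete answer (Theorem~\ref{operads}). The sufficient conditions just stated are then also necessary. If $\PP(2)$ is flat over $\PP(1)$, they are equivalent to the conclusion of the Rigidity Theorem, so that the formula through degree three implies the formula in all degrees. Table~\ref{overview} lists some consequences.

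\begin{table}[ht]
\small
\begin{tabular}{lll}
\toprule
variety & K\"unneth formula & see\\
\midrule
groups, Lie algebras, crossed modules & holds in all degrees & \ref{positive}\\
commutative, associative, Leibniz algebras & fails in a degree $\leq3$ & \ref{negative}\\
loops & fails in a degree $\leq3$ & \ref{negative}\\
proper varieties of groups with $\otimes\neq0$ & fails in a degree $\leq3$ & \ref{groups}\\
certain modules over Boolean powers & first fails in any given degree $\geq4$ & \ref{boolean}\\
\bottomrule
\end{tabular}
\medskip
\caption{The K\"unneth formula in some semi-abelian varieties}\label{overview}
\end{table}

\subsection*{Earlier work}
That the classical formula cannot hold everywhere is already visible in Loday's computation for Leibniz algebras~\cite{Loday}, where a free product replaces the tensor product. The result closest to our Rigidity Theorem is due to Blans and Heuts~\cite{BH}: a reduced non-unital operad in spectra is the spectral Lie operad precisely when Quillen homology admits a non-unital symmetric monoidal structure taking smash products to tensor products. There an operad and a monoidal category are given, and coherence is part of the hypothesis. Here the operations need not be linear, the hypothesis concerns two homology functors, and the monoidal structure is part of the conclusion.

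Among varieties of non-associative algebras, Lie algebras were characterised through algebraic exponentiation by Garc\'ia-Mart\'inez and Van der Linden~\cite{GV}, and through ideals and subalgebras by Dotsenko and Garc\'ia-Mart\'inez~\cite{DG}. Corollary~\ref{schreier} is a counterpart of the latter result for arbitrary semi-abelian varieties. The operad $\OO_\V$ is announced in the introduction of~\cite{DHV}; we include a construction in order to be self-contained.

\subsection*{Limitations}
We work with varieties, not with arbitrary semi-abelian categories. Outside the operadic case, our necessary condition and our sufficient condition differ. Some gap is unavoidable: Example~\ref{boolean} shows that in general neither the operad $\OO_\V$ nor a bounded range of degrees decides whether the formula holds.

\subsection*{Structure of the text}
Sections~\ref{S1} and~\ref{S2} set up commutator terms and homology. In Section~\ref{S3} we extract the structure of the enveloping ring of a free algebra from the low-dimensional homology of products, and in Section~\ref{S4} we deduce the Rigidity Theorem. Section~\ref{S5} proves the formula in all degrees. Section~\ref{S6} treats operads, Section~\ref{S7} treats two non-operadic families, and Section~\ref{S8} lists some questions.

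\section{Cross-effects and commutator terms}\label{S1}

\subsection{Conventions}
Throughout, $\V$ is a semi-abelian variety of finitary algebras. We fix a Mal'tsev term $\mu$ and put $x-y=\mu(x,y,0)$, so that $x-x=0$ and $x-0=x$. The free algebra on variables $x_s$, $s\in S$, is denoted $F(S)$, and $F$ is free on one variable $y$. Substitution makes $\Lambda=\ab(F)$ a ring, and the abelian core $\Ab(\V)$ is the category $\Mod_\Lambda$ of left $\Lambda$-modules.

The \defn{cosmash product} $X\diamond Y$ is the kernel of $X+Y\to X\times Y$. The \defn{bilinear product} $X\otimes Y$ is its image in $(X+Y)/\gamma_3(X+Y)$, where $\gamma_3$ is the ternary Higgins commutator. We use the following facts from \cite[Sections 4 and 7]{DHV}: $\otimes$ is the bilinearisation of $\diamond$; we have $X\otimes Y\cong\ab(X)\otimes\ab(Y)$; and on $\Mod_\Lambda$ the product is cocontinuous in each variable. Tensor products over a ring always carry a subscript.

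\subsection{Linearisation}
Let $G$ be a functor from free algebras to $\V$ or to $\Ab$. Its \defn{cross-effect} $G(P_1|\cdots|P_n)\leq G(P_1+\dots+P_n)$ is the intersection of the kernels of the maps $G(r_i)$, where $r_i$ is the idempotent which kills $P_i$. The cross-effects of the identity functor are the cosmash products $P_1\diamond\dots\diamond P_n$.

The functor $G$ is \defn{reduced} if $G(0)=0$. It is \defn{linear} if moreover $G(P|Q)=0$ for all $P$, $Q$, so that $G(P+Q)\cong G(P)\times G(Q)$. We call \defn{folds} the elements of the image of $G(P|P)$ under $G(\nabla)\colon G(P+P)\to G(P)$. They form a normal subobject, and for reduced $G$ the quotient $G^\ell(P)$ is the \defn{linearisation} of $G$. The next lemma collects standard facts; compare~\cite{HV}.

\begin{lemma}\label{linear}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Cross-effects preserve kernels and surjections of functors. In particular, quotients of linear functors are linear.
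\item $G^\ell$ is linear, and every map from $G$ to a linear functor factors through it.
\item If $D$ is reduced in each of its two variables, then $P\mapsto D(P,P)$ has zero linearisation.
\item A linear functor $G\colon\{\text{free algebras}\}\to\V$ has abelian values. If it preserves filtered colimits, then $G(F)\otimes_\Lambda\ab(P)\cong G(P)$ via $g\otimes[w]\mapsto G(f_w)(g)$, where $f_w\colon F\to P$ sends $y$ to $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Kernels are clearly preserved. Put $\beta_i(g)=g-G(r_i)(g)$. This function commutes with every $G(r_j)$, takes values in the kernel of $G(r_i)$, and is the identity on that kernel. Hence $\beta=\beta_1\cdots\beta_n$ is a set-theoretic retraction onto the cross-effect, natural in $G$. So surjections are preserved.

(b) The map $G(i_P+i_Q)$ sends $G(P|Q)$ into $G(P+Q|P+Q)$, and $\nabla(i_P+i_Q)=1$. So $G(P|Q)$ consists of folds, and $G^\ell(P|Q)=0$ by (a). The universal property is clear.

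(c) The map $D(i_1,i_2)\colon D(P,P)\to D(P+P,P+P)$ lands in the cross-effect and is a section of $D(\nabla,\nabla)$.

(d) The values are abelian by \cite[Proposition 2.6]{DHV}. For a term $\omega(z_1,\dots,z_k)$, let $\omega_j$ be the unary term obtained by setting all variables except $z_j$ equal to $0$. Since $G(F(z_1,\dots,z_k))\cong G(F)^k$, we have
\[
G(f_{\omega(w_1,\dots,w_k)})=\sum_jG(f_{w_j})\,G(f_{\omega_j}).
\]
Thus $w\mapsto G(f_w)$ is a homomorphism to the abelian group $\Hom(G(F),G(P))$ equipped with additive operations, so it factors through $\ab(P)$. This gives both the right $\Lambda$-module structure of $G(F)$ and the stated map. The map is invertible for $P=F$, hence for all free $P$.
\end{proof}

\subsection{The operad of commutator terms}
For a finite non-empty set $S$, let $C(S)\leq F(S)$ be the algebra of \defn{commutator terms}: those which vanish when any one variable is set equal to $0$. It is a cosmash product of copies of $F$. Let $\OO(S)=\OO_\V(S)$ be its quotient by the folds in all slots, that is, by the terms obtained from a commutator term with one more variable by identifying two variables.

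By Lemma~\ref{linear}, $\OO(S)$ is a left $\Lambda$-module with commuting right $\Lambda$-module structures indexed by $S$. We have $\OO(1)=\Lambda$ and $\OO(2)=F\otimes F$.

\begin{proposition}
Substitution of terms makes $\OO$ an operad in abelian groups.
\end{proposition}
\begin{proof}
Let $s\in S$, let $T$ be disjoint from $S$, and put $S'=(S\setminus\{s\})\sqcup T$. Choose a surjection $\pi\colon Z\to C(T)$ with $Z$ free. Substitution along $\pi$ maps the cosmash product with $Z$ in slot $s$ and $F$ in the other slots to $C(S')$.

This map takes folds to folds. For the slots other than $s$ this is clear. For slot $s$, choose $t\in T$ and a new variable $x_t'$. In an element of $\cdots\diamond Z\diamond Z\diamond\cdots$, substitute along $\pi$ in both copies of $Z$, but write $x_t'$ for $x_t$ in the second. The result is a commutator term, and identifying $x_t'$ with $x_t$ gives the image of the original fold.

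Lemma~\ref{linear}(d) now yields a linear map $\OO(S)\otimes_\Lambda\ab(Z)\to\OO(S')$ which sends $[c]\otimes[w]$ to the class of $c(\dots,\pi(w),\dots)$. This class is zero if $\pi(w)$ is zero or a fold. We obtain $\circ_s\colon\OO(S)\otimes_\Lambda\OO(T)\to\OO(S')$. The operad axioms hold because they hold for terms.
\end{proof}

\subsection{Multilinear products}
For $\Lambda$-modules $A_1$, \dots, $A_n$ we put
\[
\langle A_1,\dots,A_n\rangle=\OO(n)\otimes_{\Lambda\otimes_\Z\dots\otimes_\Z\Lambda}(A_1\otimes_\Z\dots\otimes_\Z A_n).
\]
These functors inherit permutation isomorphisms and substitution maps from $\OO$. By Lemma~\ref{linear}(d) and cocontinuity, $\langle A,B\rangle=A\otimes B$, and the transposition induces the twist $\tau$ of~\cite{DHV}.

Let $\Lie$ be the operad in abelian groups generated by an antisymmetric bracket subject to the Jacobi identity. The group $\Lie(n)$ is the multilinear part of the free Lie ring on $x_1$, \dots, $x_n$. It has as a basis the $(n-1)!$ monomials $[x_{i_1},[\dots,[x_{i_{n-1}},x_n]\cdots]]$ which end in $x_n$; see~\cite{Reutenauer}.

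\begin{definition}\label{lietype}
A \defn{tensor structure} is a symmetric monoidal structure in which no unit is required. The variety $\V$ is \defn{of Lie type} if there is an associator $\alpha$ such that $(\otimes,\alpha,-\tau)$ is a tensor structure on $\Mod_\Lambda$, together with natural isomorphisms
\[
\Lie(n)\otimes_\Z(A_1\otimes\dots\otimes A_n)\cong\langle A_1,\dots,A_n\rangle
\]
which are compatible with permutations and substitution and are the evident ones for $n\leq2$.
\end{definition}

Brackets may be omitted on the left, since Mac Lane's coherence theorem for associativity and commutativity~\cite{MacLane} does not involve a unit.

\section{The homology of a product}\label{S2}

\subsection{Homology}
A \defn{resolution} $X_\bullet\to X$ is an augmented simplicial algebra with exact augmented Moore complex. Equivalently~\cite{VdL}, it is a weak equivalence of underlying simplicial sets. It is then a simplicial homotopy equivalence of these, since they are Kan complexes.

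Let $\GG_\bullet X\to X$ be the resolution given by the free algebra comonad. As in~\cite{EV,DHV}, we put $\HH_nX=\pi_{n-1}\ab(\GG_\bullet X)$ for $n\geq1$. Homology preserves filtered colimits. For $X=P/R$ with $P$ free, we have the Hopf formula $\HH_2X\cong(R\wedge[P,P])/[R,P]$, natural in the presentation~\cite{EV}. We call $X$ \defn{acyclic} if $\HH_nX=0$ for all $n\geq2$. Free algebras are acyclic, and so are retracts of acyclic algebras.

\begin{lemma}\label{ss}
A resolution $X_\bullet\to X$ gives rise to a natural spectral sequence
\[
E^2_{i,q}=\pi_i\HH_q(X_\bullet)\Longrightarrow\HH_{i+q}X\qquad(i\geq0,\ q\geq1).
\]
In particular, if all $X_i$ are acyclic, then $\HH_nX\cong\pi_{n-1}\ab(X_\bullet)$.
\end{lemma}
\begin{proof}
Consider the bisimplicial module $\ab(\GG_jX_i)$. For fixed $j$, the functor $\ab\GG_j$ factors through the underlying set, so it sends $X_\bullet\to X$ to a homotopy equivalence. The total complex therefore computes the homology of $X$. The other filtration gives the spectral sequence.
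\end{proof}

\begin{definition}
Let $T_n(X,Y)=\pi_n(\GG_\bullet X\otimes\GG_\bullet Y)$ be the derived functors of the bilinear product, with $T_{-1}=0$. For $2\leq N\leq\infty$, the variety $\V$ satisfies the \defn{K\"unneth formula through degree $N$} if for all $n\leq N$ there are natural isomorphisms
\[
\HH_n(X\times Y)\cong\HH_nX\oplus\HH_nY\oplus T_{n-2}(X,Y).
\]
For $N=\infty$ we simply say that $\V$ satisfies the \defn{K\"unneth formula}.
\end{definition}

\begin{proposition}\label{free}
The K\"unneth formula holds through degree $N$ if and only if, on free algebras $P$ and $Q$, the functor $\HH_2(P\times Q)$ is bilinear and $\HH_n(P\times Q)=0$ for $3\leq n\leq N$.
\end{proposition}
\begin{proof}
The comonadic resolution of a free algebra is contractible. Hence $T_0(P,Q)=P\otimes Q$ and the higher $T_n(P,Q)$ vanish, which proves necessity.

Conversely, the Hopf formula gives $\HH_2(P\times Q)=(P\diamond Q)/[P\diamond Q,P+Q]$. The denominator lies in $\gamma_3(P+Q)$, so $P\diamond Q\to P\otimes Q$ factors through this quotient. If the quotient is bilinear, then it is the bilinearisation $P\otimes Q$. Now apply Lemma~\ref{ss} to $\GG_\bullet X\times\GG_\bullet Y\to X\times Y$, and split off the spectral sequences of the retracts $\GG_\bullet X$ and $\GG_\bullet Y$. In what remains, the row $q=1$ vanishes because $\ab$ preserves products. The row $q=2$ is $T_*(X,Y)$, and the rows $3\leq q\leq N$ vanish.
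\end{proof}

\begin{remark}
Suppose that $\Lambda$ is left hereditary and that $A\otimes(-)$ is exact for projective $A$, as happens for groups. The Eilenberg--Zilber theorem and the algebraic K\"unneth theorem then place $T_{n-2}(X,Y)$ in an exact sequence~\eqref{classical}, where $\Tor_1$ is the derived functor of $\otimes$ on $\Mod_\Lambda$.

Conversely, in any $\V$, natural sequences~\eqref{classical} for the mixed part of $\HH_n(X\times Y)$, $n\leq N$, imply the conditions of Proposition~\ref{free}. Our necessary conditions thus apply to that form of the K\"unneth formula as well.
\end{remark}

\section{The enveloping ring of a free algebra}\label{S3}

\subsection{Actions and Beck modules}
Let $P$ be a free algebra. The category $\Pt_P(\V)$ of \defn{points} over $P$ (split epimorphisms with a chosen section) is semi-abelian, and monadic over $\V$ through the kernel functor~\cite{BJ}. Through this functor we regard it as a variety, that of algebras with a $P$-action. Its operations are the terms with coefficients in $P$ which vanish at $0$. Its free objects are the points $P+Q\to P$ with $Q$ free, whose kernels are the algebras $P\flat Q$. We write $\ab_P$ and $[-,-]_P$ for abelianisation and commutators in this variety.

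The abelian objects of $\Pt_P(\V)$ are the modules over the \defn{enveloping ring}
\begin{equation}\label{U}
U_P=(P\flat F)\big/\{v(y,y)\mid v\in P+F(y,y'),\ v(y,0)=0=v(0,y')\},
\end{equation}
whose product is substitution in $y$. This ring is functorial in $P$, and $U_0=\Lambda$. Hence $U_P=\Lambda\oplus I_P$ for an ideal $I_P$. We often write $U$ and $I$.

\subsection{The complex of a point}\label{complex}
Let $E$ be a point over $P$ with kernel $K$. Choose a resolution $E_\bullet\to E$ by free points, for instance the comonadic one, which is functorial in both $P$ and $E$. Its kernels form a resolution $K_\bullet\to K$. Then $M=\ab_P(E_\bullet)$ is a complex of free $U$-modules, with $H_0M=\ab_P(E)$.

The natural map $\Lambda\otimes_U\ab_P(E_i)\to\ab(E_i)/\ab(P)$ is invertible, since both sides are free on the generators of the point $E_i$. Furthermore, $E_\bullet\to E$ is a free resolution in $\V$. Therefore
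\begin{equation}\label{HM}
\HH_{n+1}E\cong H_n(\Lambda\otimes_UM)\qquad(n\geq1),
\end{equation}
and there is a universal coefficient spectral sequence
\begin{equation}\label{uc}
\Tor^U_i(\Lambda,H_jM)\Longrightarrow H_{i+j}(\Lambda\otimes_UM).
\end{equation}

For the trivial action $E=P\times Q$ we have $H_0M=\ab(Q)$, on which $I$ acts as zero. The complex $M$ need not be a resolution of this module. The key observation is that its first homology cannot interact with linear functors.

\begin{proposition}\label{key}
Suppose that $\HH_2(P\times Q)$ is bilinear on free algebras. Then the edge map $\HH_2(P\times Q)\to\Tor_1^{U_P}(\Lambda,\ab Q)$ is bijective, and the edge map $\HH_3(P\times Q)\to\Tor_2^{U_P}(\Lambda,\ab Q)$ is surjective.
\end{proposition}
\begin{proof}
Fix $P$, take $E=P\times Q$, and put $G(Q)=\Lambda\otimes_UH_1M$. From \eqref{HM} and~\eqref{uc} we obtain a natural exact sequence
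\[
\HH_3(P\times Q)\to\Tor_2^U(\Lambda,\ab Q)\xrightarrow{d}G(Q)\xrightarrow{e}\HH_2(P\times Q)\to\Tor_1^U(\Lambda,\ab Q)\to0.
\]
We show that $G=0$.

Put $N=P\flat Q$ and $R=P\diamond Q$. The module $H_1M$ is the second homology of $P\times Q$ in the variety $\Pt_P(\V)$. By the Hopf formula for the presentation $P+Q\to P\times Q$, it is naturally a quotient of $R\wedge[N,N]_P$.

An element $w$ of $[N,N]_P$ is obtained by identifying the two copies of $Q$ in some $v\in P+Q+Q$ which vanishes when either copy is killed. Let $v_0$ be the result of killing $P$ in $v$. Then $v-v_0\in P\diamond Q\diamond Q$. If $w\in R$, then the identification sends $v_0$ to $0$, and hence $v-v_0$ to $w$. So the natural map $P\diamond Q\diamond Q\to R\wedge[N,N]_P$ is surjective, and $G(Q)$ is a natural quotient of $P\diamond Q\diamond Q$.

By Lemma~\ref{linear}(b, c), every map from $G$ to a linear functor is therefore zero. In particular $e=0$, so that $d$ is surjective. The domain of $d$ is linear in $Q$, so $G$ is itself linear. Hence the identity of $G$ is zero.
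\end{proof}

We now turn this information on $\Tor_1$ and $\Tor_2$ into a freeness statement, in the spirit of Stallings's theorem~\cite{Stallings}.

\begin{proposition}\label{basis}
Suppose that $\HH_2(P\times Q)$ and $\HH_3(P\times Q)$ are bilinear on free algebras. Then for every $n\geq1$, substitution induces an isomorphism
\[
\bigoplus_{(i_1,\dots,i_n)}A_{i_1}\otimes(A_{i_2}\otimes\cdots(A_{i_n}\otimes B)\cdots)\longrightarrow\langle A_1,\dots,A_n,B\rangle,
\]
where the sum runs over the orderings of $\{1,\dots,n\}$.
\end{proposition}
\begin{proof}
Consider the exact sequence of functors of $P$
\begin{equation}\label{II}
0\to\Tor^U_2(\Lambda,\Lambda)\to I\otimes_UI\to I\to\Tor_1^U(\Lambda,\Lambda)\to0.
\end{equation}
Both $\Tor$ terms are linear, by Proposition~\ref{key} with $Q=F$. So the middle map is invertible on all cross-effects of order at least two.

For a reduced functor $\Phi$ to abelian groups and a finite non-empty set $S$, let $\Phi_S$ be its $S$-indexed cross-effect, linearised in each variable and evaluated at copies of $F$. The assignment $\Phi\mapsto\Phi_S$ is right exact. By~\eqref{U} and Lemma~\ref{linear}(a), the $S$-indexed cross-effect of $I$ at copies of $F$ is $C(S\sqcup\{y\})$ modulo the folds in $y$. Hence
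\[
I_S=\OO(S\sqcup\{y\}),
\]
and the product of $I$ induces the composition $\circ_y$.

Let $\Phi$ and $\Psi$ be reduced functors to $\Lambda$-bimodules. The $S$-indexed cross-effect of $\Phi\otimes_\Lambda\Psi$ is the sum, over all pairs with $J\cup K=S$, of the tensor products of the $J$-indexed cross-effect of $\Phi$ with the $K$-indexed cross-effect of $\Psi$. By Lemma~\ref{linear}(c), linearisation kills the summands with $J\cap K\neq\emptyset$. Thus
\[
(\Phi\otimes_\Lambda\Psi)_S=\bigoplus_{S=J\sqcup K}\Phi_J\otimes_\Lambda\Psi_K;
\]
here and below, partitions are ordered and have non-empty parts. Now $I\otimes_UI$ is the cokernel of the map $I\otimes_\Lambda I\otimes_\Lambda I\to I\otimes_\Lambda I$ which sends $a\otimes b\otimes c$ to $ab\otimes c-a\otimes bc$. So for $|S|\geq2$, sequence~\eqref{II} gives an exact sequence
\begin{equation}\label{presentation}
\bigoplus_{S=J\sqcup K\sqcup L}I_J\otimes_\Lambda I_K\otimes_\Lambda I_L\to\bigoplus_{S=J\sqcup K}I_J\otimes_\Lambda I_K\to I_S\to0.
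\end{equation}

Let $W_S$ be the sum of the bimodules $I_{\{s_1\}}\otimes_\Lambda\dots\otimes_\Lambda I_{\{s_n\}}$ over the orderings of $S$. With concatenation as product, $W$ satisfies~\eqref{presentation} as well. Indeed, each ordering contributes one copy of its summand to the middle term for each way of cutting it in two, and the first map identifies these copies. The multiplication maps $W_S\to I_S$ respect products and are invertible for $|S|=1$. By~\eqref{presentation} and induction, they are invertible for all $S$.

These maps are given by composition in $\OO$, so they respect the right actions of $\Lambda$ in all slots. Tensoring with $A_1$, \dots, $A_n$ and $B$ finishes the proof.
\end{proof}

\section{The Rigidity Theorem}\label{S4}

In Proposition~\ref{basis}, any of the variables may be chosen as the last one. Comparing the resulting decompositions produces the associator and its coherence.

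\begin{theorem}[Rigidity Theorem]\label{rigidity}
Let $\V$ be a semi-abelian variety in which $\HH_2(P\times Q)$ and $\HH_3(P\times Q)$ are bilinear on free algebras. Then $\V$ is of Lie type. In particular, this is so whenever $\V$ satisfies the K\"unneth formula through degree three.
\end{theorem}
\begin{proof}
The last claim follows from the first by Proposition~\ref{free}. We write bilinear products of objects by juxtaposition and put $\sigma=-\tau$. For a bracketed word $b$ in which each of $A_1$, \dots, $A_n$ occurs once, let $m_b\colon b\to\langle A_1,\dots,A_n\rangle$ be the substitution map. These maps commute with $\tau$ applied at any bracket, so they change sign under $\sigma$.

\emph{The associator.} By Proposition~\ref{basis}, the maps $m_{A(BC)}$ and $m_{B(AC)}$ exhibit $\langle A,B,C\rangle$ as a direct sum. Define $\alpha_{A,B,C}\colon(AB)C\to A(BC)$ to be the first component of $m_{(AB)C}$. Since $m_{(AB)C}=-m_{(BA)C}(\sigma\otimes1)$, this also determines the second component:
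\begin{equation}\label{jacobi}
m_{(AB)C}=m_{A(BC)}\,\alpha_{A,B,C}-m_{B(AC)}\,\alpha_{B,A,C}\,(\sigma\otimes1).
\end{equation}
Apply Proposition~\ref{basis} again, with $A$ as the last variable. Up to twists, it says that $m_{(AB)C}$ and $m_{B(AC)}$ also exhibit $\langle A,B,C\rangle$ as a direct sum. So both $m_{(AB)C}$ and $m_{A(BC)}$ induce isomorphisms onto the cokernel of $m_{B(AC)}$. Hence $\alpha$ is invertible.

\emph{The hexagon.} We compute modulo the image of $m_{(AB)C}$, which is also the image of $m_{C(BA)}$. Equation~\eqref{jacobi} for $(B,C,A)$, and then for $(A,B,C)$, gives
\begin{align*}
m_{B(CA)}\,\alpha_{B,C,A}\,\sigma_{A,BC}\,\alpha_{A,B,C}
&\equiv m_{(BC)A}\,\sigma_{A,BC}\,\alpha_{A,B,C}\\
&=-m_{A(BC)}\,\alpha_{A,B,C}\\
&\equiv-m_{B(AC)}\,\alpha_{B,A,C}\,(\sigma\otimes1)\\
&=m_{B(CA)}\,(1\otimes\sigma)\,\alpha_{B,A,C}\,(\sigma\otimes1).
\end{align*}
The map $m_{B(CA)}$ remains injective modulo that image, so it may be cancelled. What is left is the hexagon identity.

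\emph{The pentagon.} Decompose $\langle A,B,C,D\rangle$ into its six summands with last variable $D$, and let $\pi$ be the projection onto $A(B(CD))$. By associativity of substitution, we may apply~\eqref{jacobi} within any word. We compute $\pi m_{((AB)C)D}$ in two ways.

First apply~\eqref{jacobi} to $(AB,C,D)$. This produces the words $(AB)(CD)$ and $C((AB)D)$. The second expands into $C(A(BD))$ and $C(B(AD))$, which $\pi$ kills. The first expands into $A(B(CD))$ and $B(A(CD))$. Therefore
\[
\pi m_{((AB)C)D}=\alpha_{A,B,CD}\,\alpha_{AB,C,D}.
\]
Alternatively, start with $(A,B,C)$, which produces $(A(BC))D$ and $(B(AC))D$. The word $(B(AC))D$ expands into $B((AC)D)$ and $(AC)(BD)$, hence into the summands indexed by the orderings $BAC$, $BCA$, $ACB$ and $CAB$. All of these are killed by $\pi$. The word $(A(BC))D$ expands into $A((BC)D)$ and $(BC)(AD)$. The latter contributes only to the orderings $BCA$ and $CBA$, and the former to $ABC$ and $ACB$. Therefore
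\[
\pi m_{((AB)C)D}=(1\otimes\alpha_{B,C,D})\,\alpha_{A,BC,D}\,(\alpha_{A,B,C}\otimes1).
\]
This proves the pentagon identity. As $\sigma^2=1$, we have a tensor structure.

\emph{The operad.} By coherence, each multilinear bracket monomial $b$ in $n$ letters now defines a map
\[
A_1\otimes\dots\otimes A_n\cong b\xrightarrow{\ m_b\ }\langle A_1,\dots,A_n\rangle,
\]
compatibly with permutations and substitution. These maps are antisymmetric in each bracket, and~\eqref{jacobi} is the Jacobi identity. So they induce a map on $\Lie(n)\otimes_\Z(A_1\otimes\dots\otimes A_n)$. In terms of the basis of $\Lie(n)$ recalled before Definition~\ref{lietype}, this is the isomorphism of Proposition~\ref{basis}.
\end{proof}

\begin{example}\label{negative}
Suppose that $\Lambda$ is $\Z$ or a field, acting in the same way in all slots, and that $\OO(2)$ is free of rank $r$. In a variety of Lie type, $\OO(3)$ then has rank $2r^2$. The ranks of $\OO(2)$ and $\OO(3)$ are $1$ and $1$ for commutative associative algebras, and $2$ and $6$ for associative and for Leibniz algebras. So none of these varieties satisfies the K\"unneth formula through degree three.

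Neither do loops. There $\OO(2)$ is generated by the commutator \cite[Section 5]{DHV}, so Lie type would force $\OO(3)$ to be generated by iterated commutators. Take the free commutative non-associative ring on $a$, $b$, $c$ modulo terms of degree at least four, and make it a loop via $u*v=u+v+uv$. Commutator terms in four variables vanish in this loop, so evaluation at $(a,b,c)$ factors through $\OO(3)$. It kills the iterated commutators, but sends the associator to $(ab)c-a(bc)\neq0$.
\end{example}

\section{The K\"unneth formula in all degrees}\label{S5}

\subsection{Conditions on actions}
The variety $\V$ is \defn{locally algebraically cartesian closed}, or (LACC), when all kernel functors $\Pt_B(\V)\to\V$ preserve binary sums. Equivalently, all functors $B\flat(-)$ do \cite{Gray,GV}. Such a variety is \defn{algebraically coherent}: the kernel functors preserve jointly extremal-epimorphic pairs. In an algebraically coherent variety they preserve binary Higgins commutators \cite[Proposition 6.9]{CGV}, so that $\ab_P(E)=\ab(K)$ for every point $E$ over $P$ with kernel $K$.

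We say that $\V$ has \defn{acyclic free actions} if $P\flat Q$ is acyclic for all free $P$ and $Q$. This holds if subalgebras of free algebras are free. More generally, it holds under Condition~(P) of~\cite{CRV}, which asks that the kernel of a split epimorphism with projective domain be projective.

\begin{lemma}\label{tor}
Let $\V$ be algebraically coherent with acyclic free actions. If $E$ is a point over a free algebra $P$ and its kernel $K$ is acyclic, then naturally
\[
\HH_{n+1}E\cong\Tor_n^{U_P}(\Lambda,\ab K)\qquad(n\geq1).
\]
\end{lemma}
\begin{proof}
In~\ref{complex} we have $M=\ab(K_\bullet)$, and every $K_i$ is acyclic. Lemma~\ref{ss} gives $H_jM=\HH_{j+1}K=0$ for $j\geq1$. So $M$ is a free resolution of $\ab(K)$, and~\eqref{HM} applies.
\end{proof}

\begin{corollary}\label{schreier}
In an algebraically coherent semi-abelian variety with acyclic free actions, $\HH_n(P\times Q)$ is bilinear on free algebras for all $n\geq2$. Such a variety is therefore of Lie type.
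\end{corollary}
\begin{proof}
By Lemma~\ref{tor}, $\HH_n(P\times Q)\cong\Tor^{U_P}_{n-1}(\Lambda,\ab Q)$ is linear in $Q$. By symmetry it is linear in $P$. Now apply Theorem~\ref{rigidity}.
\end{proof}

To obtain the K\"unneth formula, we must show that the higher $\Tor$ groups vanish. This takes two lemmas.

\begin{lemma}\label{cosmash}
If $\V$ is \textup{(LACC)} with acyclic free actions, then $P\diamond Q$ is acyclic for all free $P$ and $Q$.
\end{lemma}
\begin{proof}
First, the kernel $K$ of any split epimorphism $S\to S'$ between free algebras is acyclic. Indeed, choose a surjection $S''\to K$ with $S''$ free. By protomodularity, $S'+S''\to S$ is surjective. Any section of it is a morphism over $S'$, so $K$ is a retract of $S'\flat S''$.

Put $Z=Q\flat P$. Killing $Q$ defines an idempotent $e\colon Z\to Z$ with kernel $P\diamond Q$. Consider the morphism $P\to P+P+P$ which sends each free generator $x$ to $\mu(i_1x,i_2x,i_3x)$. As $Q\flat(-)$ preserves sums, it induces $\delta\colon Z\to Z+Z+Z$ such that
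\[
(f,f,g)\delta=g\qquad\text{and}\qquad(f,g,g)\delta=f
\]
for all parallel morphisms $f$, $g$ with domain $Z$. Put $\varphi=(i_1,i_2,i_2e)\delta\colon Z\to Z+Z$ and $\psi=(1,e)\colon Z+Z\to Z$. Then
\[
\nabla\varphi=e,\qquad e\psi=e\nabla,\qquad\psi\varphi=1.
\]
So $\Ker(e)$ is a retract of the kernel of $\nabla\colon Z+Z\to Z$. By (LACC), this is the kernel of $Q\flat(P+P)\to Q\flat P$, and hence of the split epimorphism $Q+P+P\to Q+P$. It is acyclic by the first paragraph.
\end{proof}

The second lemma is a variation on the Magnus embedding of a relation module.

\begin{lemma}\label{retract}
If $\V$ is \textup{(LACC)} and $P$ is free, then the left $U_P$-module $I_P$ is a retract of $\ab(P\diamond F)$.
\end{lemma}
\begin{proof}
By (LACC), sums of algebras with a $P$-action are computed in $\V$. Give $F$ the trivial action. The induced action on $F+F$ is then trivial as well. Put $N=P\flat F$, and let $\xi\colon N\to F$ be the equivariant map which kills $P$. Its kernel is $R=P\diamond F$, and $\ab(\xi)$ is the augmentation $U\to\Lambda$. Put
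\[
K=\Ker\bigl((1,\xi)\colon F+N\to F\bigr)\qquad\text{and}\qquad D=\Ker(\nabla\colon F+F\to F).
\]
The morphisms $i_2\colon N\to F+N$, $1+\xi$ and $(0,1)\colon F+N\to N$ restrict to equivariant maps
\[
j\colon R\to K,\qquad k\colon K\to D,\qquad\rho\colon K\to N.
\]
The map $\rho$ is surjective, because it sends $i_2(w)-i_1\xi(w)$ to $w$.

Forget the actions of $P$ for a moment. The inclusion $F\to N$ makes $N$ a point over $F$, and $i_2$ does the same for $F+F$. The sum of these two points is $F+N$. By (LACC) over $F$, we find that $K=R+D$, where $j$ is the first inclusion and $k=(0,1)$. Hence the sequence of $U$-modules
\[
0\to\ab(R)\xrightarrow{\ j\ }\ab(K)\xrightarrow{\ k\ }\ab(D)\to0
\]
is exact.

Choose $\kappa\in\ab(K)$ such that $\rho(\kappa)=1$ in $\ab(N)=U$. The action on $D$ is trivial, so $I$ annihilates $\ab(D)$. Thus $u\mapsto u\kappa$ is a $U$-linear map $I\to\ab(R)$. The map $\rho j$ sends $\ab(R)$ into $I$, and $\rho(u\kappa)=u$.
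\end{proof}

\begin{theorem}[K\"unneth Theorem]\label{kunneth}
Every \textup{(LACC)} semi-abelian variety with acyclic free actions satisfies the K\"unneth formula.
\end{theorem}
\begin{proof}
Let $P$ be free. The subalgebra $F\flat P$ of $P+F$ is a point over $P$ with kernel $P\diamond F$. This kernel is acyclic by Lemma~\ref{cosmash}, so Lemma~\ref{tor} gives
\[
\Tor^U_n(\Lambda,\ab(P\diamond F))\cong\HH_{n+1}(F\flat P)=0\qquad(n\geq1).
\]
By Lemma~\ref{retract}, $\Tor_n^U(\Lambda,\Lambda)\cong\Tor^U_{n-1}(\Lambda,I)=0$ for $n\geq2$. For free $Q$, a second application of Lemma~\ref{tor} yields
\[
\HH_{n+1}(P\times Q)\cong\Tor_n^U(\Lambda,\ab Q)=0\qquad(n\geq2).
\]
Finally, $\HH_2(P\times Q)$ is bilinear by Corollary~\ref{schreier}. Proposition~\ref{free} now applies.
\end{proof}

\begin{example}\label{positive}
Groups, Lie algebras over a commutative ring, and crossed modules of groups are (LACC); see \cite[Section 11]{DHV} and the references there. Their free actions are acyclic. For groups this follows from the Nielsen--Schreier theorem, for Lie algebras from the elimination theorem recalled below, and for crossed modules from Condition~(P), established by Culot~\cite{Culot}. So all three satisfy the K\"unneth formula.
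\end{example}

\section{Algebras over an operad}\label{S6}

\subsection{Free algebras}
Let $\PP$ be a symmetric operad in modules over a commutative ring, with $\PP(0)=0$. In this section $\V$ is the variety of $\PP$-algebras, so that $\Lambda=\PP(1)$. Free algebras are multigraded. The commutator terms are the sums of homogeneous terms of positive degree in every variable, and the folds span the components in which some degree exceeds $1$. Hence $\OO_\V=\PP$. The free algebra on a $\Lambda$-module $A$ is
\[
L(A)=\bigoplus_{n\geq1}\langle A,\dots,A\rangle_{\mathfrak S_n}.
\]

\begin{lemma}\label{elimination}
If $\V$ is of Lie type, then naturally
\[
L(A)\flat L(B)\cong L\Bigl(\bigoplus_{k\geq0}A^{\otimes k}\otimes B\Bigr),
\]
where the summand for $k=0$ is $B$. Moreover, $\V$ is \textup{(LACC)}.
\end{lemma}
\begin{proof}
Lazard's elimination theorem \cite[Chapter II, \S2.9]{Bourbaki} states that in the free Lie algebra on letters $a_s$ and $b_t$, over any commutative ring, the ideal generated by the $b_t$ is the free Lie algebra on the elements $[a_{s_1},[\dots,[a_{s_k},b_t]\cdots]]$ with $k\geq0$.

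The same brackets define a morphism from the right-hand side of our formula to the left. Consider its component of degree $i$ in $A$ and $j\geq1$ in $B$. It arises from the multilinear part of Lazard's isomorphism over $\Z$, on the letters $a_1$, \dots, $a_i$, $b_1$, \dots, $b_j$, by applying the functor
\[
\bigl((-)\otimes_\Z(A^{\otimes i}\otimes B^{\otimes j})\bigr)_{\mathfrak S_i\times\mathfrak S_j}.
\]
So it is invertible.

It follows that $X\flat Y+X\flat Z\to X\flat(Y+Z)$ is invertible for free $X$, $Y$, $Z$. The underlying set of $X\flat Y$ is a natural retract of that of $X+Y$, as in Lemma~\ref{linear}(a), so $\flat$ preserves reflexive coequalisers. The comparison map is therefore invertible for all algebras.
\end{proof}

\begin{proposition}\label{necessary}
If $\V$ satisfies the K\"unneth formula, then it has acyclic free actions.
\end{proposition}
\begin{proof}
By Theorem~\ref{rigidity} and Lemma~\ref{elimination}, $\V$ is (LACC). Gradings of algebras pass to homology and to our spectral sequences, since we may use resolutions with homogeneous generators. For free $P$ and $Q$, call the degree in the generators of $P$ the \emph{weight}, and the degree in those of $Q$ the \emph{length}. For $q\geq2$, the module $\HH_q(P\flat Q)$ vanishes in weight $0$, where it is $\HH_qQ$. It also vanishes in length $1$, because abelianisation does not change the length $1$ part of a resolution concentrated in positive lengths.

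Suppose that the claim fails. Let $w\geq1$ be the least weight in which some $\HH_q(P\flat Q)$ with $q\geq2$ is non-zero, and fix such $P$ and $Q$. The map $P+Q\to P\times Q$ is invertible in weight $0$ and in length $0$. By attaching cells we may therefore construct a free resolution of the point $P\times Q$ of the form $E_i=P+Q+Q_i$, where $P+Q$ is a constant simplicial subobject and the generators of $Q_i$ have positive weight and length. Its kernels are $K_i=P\flat(Q+Q_i)$, and $M=\ab(K_\bullet)$.

Let $q\geq2$. By the choice of $w$, a non-zero multihomogeneous component of $\HH_q(K_i)$ has degree at least $w$ in the generators of $P$. If it involves $Q_i$, then its weight exceeds $w$. So $\HH_q(K_\bullet)$ vanishes in weights below $w$, and in weight $w$ it is constant with value $\HH_q(P\flat Q)_w$. The spectral sequence of Lemma~\ref{ss} for $K_\bullet\to Q$ now shows that $H_iM$ vanishes in weights below $w$ for all $i\geq1$, and that
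\[
(H_qM)_w\cong\HH_q(P\flat Q)_w\qquad(q\geq2),
\]
by an isomorphism which respects length.

Let $M'$ be the direct summand of $M$ of length at least $2$. Since $H_0M=\ab(Q)$ has length $1$, the complex $M'$ is exact in weights below $w$. The weight $0$ part of $U$ is $\Lambda$, so~\eqref{uc} gives
\[
(H_qM')_w\cong H_q(\Lambda\otimes_UM')_w.
\]
By~\eqref{HM}, the right-hand side is a summand of $\HH_{q+1}(P\times Q)$, which is zero for $q\geq2$. So $\HH_q(P\flat Q)_w$ vanishes in every length, a contradiction.
\end{proof}

\begin{theorem}\label{operads}
For the variety $\V$ of algebras over an operad $\PP$ with $\PP(0)=0$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\V$ satisfies the K\"unneth formula;
\item $\V$ is of Lie type and has acyclic free actions;
\item $\V$ is \textup{(LACC)} and has acyclic free actions;
\item $\V$ is algebraically coherent and has acyclic free actions.
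\end{enumerate}
If $\PP(2)$ is flat as a left $\PP(1)$-module, for instance if $\PP(1)$ is a field, then they are also equivalent to:
\begin{enumerate}[label=\textup{(\roman*)},start=5]
\item $\V$ satisfies the K\"unneth formula through degree three;
\item $\V$ is of Lie type.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{rigidity} and Proposition~\ref{necessary} give (i) $\Rightarrow$ (ii). Lemma~\ref{elimination} gives (ii) $\Rightarrow$ (iii), and Theorem~\ref{kunneth} gives (iii) $\Rightarrow$ (i). Furthermore, (iii) implies (iv), which implies (ii) by Corollary~\ref{schreier}.

We always have (i) $\Rightarrow$ (v) $\Rightarrow$ (vi). Assume (vi), and suppose that $\PP(2)=\Lambda\otimes\Lambda$ is flat. Flat modules are precisely the filtered colimits of free modules, so by cocontinuity they are closed under $\otimes$. For free $P$ and $Q$, Lemma~\ref{elimination} then gives $P\flat Q\cong L(B')$ with $B'$ flat. This algebra is a filtered colimit of free algebras, hence acyclic. So (ii) holds.
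\end{proof}

\begin{corollary}
Over a field of characteristic zero, a variety of non-associative algebras with non-zero multiplication satisfies the K\"unneth formula through degree three if and only if it is the variety of all Lie algebras.
\end{corollary}
\begin{proof}
Such a variety is defined by multilinear identities, so Theorem~\ref{operads} applies. By~\cite{GV}, the variety of Lie algebras is the only one among them which is (LACC).
\end{proof}

The Recognition Theorem of~\cite{DHV} realises every symmetric bi-cocontinuous bifunctor as a bilinear product. If we require a K\"unneth formula, then among the flat bifunctors exactly the monoidal ones remain.

\begin{corollary}
Let $\boxtimes$ be a bi-cocontinuous bifunctor on $\Mod_\Lambda$ with a symmetry $\tau$, and suppose that $\Lambda\boxtimes\Lambda$ is flat. Then $(\boxtimes,\tau)$ is the bilinear product of a semi-abelian variety with abelian core $\Mod_\Lambda$ which satisfies the K\"unneth formula if and only if $(\boxtimes,-\tau)$ is part of a tensor structure.
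\end{corollary}
\begin{proof}
Necessity is Theorem~\ref{rigidity}. Given a tensor structure, put $\PP(n)=\Lie(n)\otimes_\Z\Lambda^{\boxtimes n}$. By cocontinuity, the multilinear functor associated with this module is $\Lie(n)\otimes_\Z(A_1\boxtimes\dots\boxtimes A_n)$. The operad structure of $\Lie$ and the coherence isomorphisms of $\boxtimes$ thus make $\PP$ an operad. Its variety is of Lie type, with bilinear product $(\boxtimes,\tau)$, and Theorem~\ref{operads} applies.
\end{proof}

\begin{example}\label{nonflat}
Flatness cannot be dropped from Theorem~\ref{operads}. For an odd prime $p$, let $\PP(1)=\Z$ and $\PP(n)=\Lie(n)\otimes_\Z\Fp$ for $n\geq2$. The variety is of Lie type, with $A\otimes B=A\otimes_\Z B\otimes_\Z\Fp$, and hence is (LACC).

Lemma~\ref{elimination} gives $U_F=\Z[t]/(pt)$. Over this ring, $\Z$ has a periodic free resolution with differentials $t$, $p$, $t$, $p$, \dots, so $\Tor_3^{U_F}(\Z,\Z)=\Fp$. For the point $F\times F$, the length $1$ part of the complex $M$ is a free resolution of $\Z$. By~\eqref{HM}, $\Fp$ is a summand of $\HH_4(F\times F)$, and the K\"unneth formula fails.
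\end{example}

\section{Varieties of groups and Boolean powers}\label{S7}

The Rigidity Theorem also gives a classification where there is no operadic description. In the next result, homology and the bilinear product are computed within the given variety.

\begin{theorem}\label{groups}
Let $\V$ be a variety of groups which contains a non-abelian nilpotent group. Then $\V$ satisfies the K\"unneth formula through degree three if and only if $\V=\Gp$.
\end{theorem}
\begin{proof}
By Example~\ref{positive} and Theorem~\ref{rigidity}, $\Gp$ satisfies the formula and $\OO_\Gp(n)\cong\Lie(n)$. We use the Magnus expansion $x_i\mapsto1+X_i$ of free groups. Every non-constant monomial in the expansion of a commutator term involves all variables. In particular, folds in $n$ variables have no terms of degree $1$, \dots, $n$, and lie in $\gamma_{n+1}$.

Suppose that $\V$ satisfies the formula through degree three. The retraction $\beta$ from Lemma~\ref{linear} shows that $\OO_\Gp(n)\to\OO_\V(n)$ is surjective. So $\OO_\V(2)=\Z/d$ for some $d\geq0$. Here $d\neq1$, since otherwise $\gamma_2=\gamma_3$ throughout $\V$. Choose a prime $p$ dividing $d$. By Theorem~\ref{rigidity}, $\OO_\V(n)\cong\Lie(n)\otimes_\Z\Z/d$ for $n\geq2$. Comparing dimensions, we find that
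\begin{equation}\label{modp}
\OO_\Gp(n)\otimes_\Z\Fp\to\OO_\V(n)\otimes_\Z\Fp
\end{equation}
is bijective. This holds for $n=1$ as well, because $\Z/d$ is a $\Lambda$-module.

Assume that $\V$ has a non-trivial law. We linearise it in the usual way. The Magnus expansion modulo $p$ is injective, so the law expands as $1+f+\cdots$, where $f\neq0$ is homogeneous of some degree $n\geq1$. Let $X_{i_1}\cdots X_{i_n}$ occur in $f$ with coefficient $a\neq0$. Substitute for each $x_i$ the product of those new variables $y_j$ for which $i_j=i$. We obtain a law in $y_1$, \dots, $y_n$ whose expansion modulo $p$ has no terms of degree $1$, \dots, $n-1$, and in which $Y_1\cdots Y_n$ has coefficient $a$. The maps $\beta_j(v)=v\cdot r_j(v)^{-1}$ preserve these properties, so we may assume that the law is a commutator term.

The coefficient of $Y_1\cdots Y_n$ is additive on commutator terms and vanishes on folds. It thus defines a homomorphism $\OO_\Gp(n)\to\Fp$, which is non-zero on our law. But the law vanishes in $\OO_\V(n)$, contradicting the injectivity of~\eqref{modp}.
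\end{proof}

\begin{example}\label{boolean}
For every $N\geq3$ there is a semi-abelian variety, with the same operad of commutator terms as $\Ab$, which satisfies the K\"unneth formula through degree $N$ but not through degree $N+1$.

By~\cite{KT}, there is a group $G$ with the integral homology of the sphere $S^N$. For a Boolean ring $B$, not necessarily unital, let $G[B]$ be the Boolean power of $G$. It is generated by symbols $g^b$, subject to $g^bh^b=(gh)^b$ and, whenever $bc=0$, to $g^{b+c}=g^bg^c$ and $g^bh^c=h^cg^b$. For $B=\mathbb F_2^k$ it is $G^k$. The pairs $(B,A)$, where $A$ is a $G[B]$-module, form a variety of $\Omega$-groups with underlying groups $B\oplus A$. This variety is therefore semi-abelian. Its abelian objects are the pairs $(0,A)$, and $\ab(B,A)$ is the group of coinvariants of $A$.

Finite Boolean rings are projective. Hence $(B,A)$ is projective when $B$ is finite and $A$ is a free module. Resolving $A$, we see that for finite $B$ the module $\HH_{n+1}(B,A)$ is the group homology $H_n(G[B];A)$.

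The free algebras of finite ranks $r$, $r'\geq1$ have the form $P=(B,\Z[G[B]]^r)$ and $Q=(B',\Z[G[B']]^{r'})$, with $B$ and $B'$ finite and non-zero. Shapiro's lemma gives
\[
\HH_{n+1}(P\times Q)\cong H_n(G[B'];\Z)^r\oplus H_n(G[B];\Z)^{r'}.
\]
This is zero for $1\leq n<N$ and non-zero for $n=N$. After passing to filtered colimits, Proposition~\ref{free} proves the claim about the K\"unneth formula. The bilinear product is zero, so $\OO(n)=0$ for all $n\geq2$ by Theorem~\ref{rigidity}.
\end{example}

\section{Further questions and remarks}\label{S8}

\subsection{Signs and units}
In~\cite{DHV}, the twist of the bilinear product is found to be minus the usual one, both for groups and for Lie algebras. Theorem~\ref{rigidity} accounts for this sign: the symmetry which is coherent with the canonical associator is always $-\tau$. A unit need not exist in a variety of Lie type, as Example~\ref{nonflat} shows.

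\subsection{Is algebraic coherence enough?}
For operads, (LACC) may be replaced by algebraic coherence in Theorem~\ref{kunneth}. For a general algebraically coherent variety with acyclic free actions, Lemma~\ref{tor} reduces the K\"unneth formula to the vanishing of $\Tor_n^{U_P}(\Lambda,\Lambda)$ for free $P$ and $n\geq2$. We do not know whether this vanishing is automatic.

\subsection{Is acyclicity necessary?}
The proof of Proposition~\ref{necessary} uses the grading of free algebras. We do not know whether an arbitrary (LACC) semi-abelian variety which satisfies the K\"unneth formula must have acyclic free actions.

\end{document}
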